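\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{{\rm E}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\brho}{\boldsymbol{\varrho}}
\newcommand{\X}{{\bf X}}
\newcommand{\p}{{\bf p}}
\begin{document}

\title{Anomalous magnetic moment of the electron in a medium\\
beyond the logarithmic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The order-$\alpha$ anomalous magnetic moment (AMM) of a fast electron
in an amorphous medium and a homogeneous field is found without the
logarithmic approximation for multiple scattering. It is expressed as
the average of an explicit positive function. For every energy, every
field and a class of cross sections that includes the screened Coulomb
one, the AMM is shown to be positive and smaller than Schwinger's
value. The first correction to the logarithmic result is obtained for
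arbitrary energy and field. The exact low-energy slope is found; in
gold it is 17\% below the known one. In a weak field the high-energy
asymptotics is calculated through the next-to-next-to-leading logarithm.
\end{abstract}

\section{Introduction}

The anomalous magnetic moment (AMM) of the electron \cite{S} is formed
while the electron is accompanied by a virtual photon. At energy
$\varepsilon\gg m$ this state extends over a length
$\sim2\varepsilon/m^2$ (we put $\hbar=c=1$). If a field or the atoms
of a medium transfer a momentum of order $m$ on this length, the AMM
changes. For a medium the characteristic energy is
\begin{equation}
\varepsilon_e=\frac{m^4}{8\pi Z^2\alpha^2n_aL_1},
\label{1.1}
\end{equation}
where $Z$ is the nuclear charge, $n_a$ is the density of atoms and
$L_1$ is the Coulomb logarithm defined in Eq.(2.2) of \cite{BK}. In
gold $\varepsilon_e\simeq2.6$~TeV and $L_1\simeq6.88$.

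An early treatment of the AMM in a crystal and in an amorphous medium
is \cite{PLA}. Baier and Katkov \cite{BK} (see also the review
\cite{BKr}) expressed the AMM through the propagator in a complex
potential and evaluated it after replacing the scattering potential by
an oscillator. This is the logarithmic approximation, familiar from
Migdal's theory of bremsstrahlung \cite{M}. For the ratio $r$ of the
AMM to Schwinger's value in a weak field they found the leading terms
\begin{equation}
r\simeq1-\frac{\pi\varepsilon}{2\varepsilon_e}\quad
(\varepsilon\ll\varepsilon_e),\qquad
r\simeq\frac{\pi}{2\sqrt2}
\sqrt{\frac{\varepsilon_eL_1}
{\varepsilon\,[L_1+\frac12\ln(\varepsilon/\varepsilon_e)]}}\quad
(\varepsilon\gg\varepsilon_e).
\label{1.2}
\end{equation}
The neglected terms are of relative order $1/L_1$, which is not very
small. The conclusion that the medium and the field reduce the AMM was
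drawn within this approximation.

More is known about unpolarized radiation rates. They have a
path-integral form \cite{Z}, the first correction to the oscillator
has been calculated \cite{BK1,AD}, and for gluon emission the second
one as well \cite{BM}. Rodr\'{\i}guez Calvo \cite{RC} recently wrote
the gluon spectrum in a Yukawa medium as an average over a Poisson gas
of Gaussian scatterers, each configuration being a solvable oscillator.
We use the same decomposition of the cross section, and the expansion
about the oscillator of \cite{BK1}. To our knowledge the AMM has not
been calculated beyond the logarithmic accuracy. It involves a
different matrix element, odd in the field, whose sign is not evident.
The new step below is to write this matrix element as a positive
average.

In Sec.2 we derive this representation. In Sec.3 we obtain the exact
expression (\ref{3.3}) for the AMM and prove that $0<r<1$. In Sec.4 the
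first correction to the result of \cite{BK} is calculated for any energy
and field. In Sec.5 we reduce the weak-field problem to two ordinary
differential equations and replace (\ref{1.2}) by (\ref{5.9}) and
(\ref{5.10}). Throughout, ``exact'' means exact in the scattering and in
the field within the one-loop, high-energy formula (\ref{2.2}), which we
take from \cite{BK}.

\section{Spin correction to the electron mass}

Let $\omega$ be the energy of the virtual photon,
$u=\omega/(\varepsilon-\omega)$, and
$\bchi=\varepsilon{\bf F}_\perp/m^3$, where ${\bf F}_\perp$ is the
transverse Lorentz force. The two-dimensional coordinate $\brho$ is
measured in units of $1/m$, and $\p=-i\nabla_{\brho}$. Eqs.(2.4),
(2.16), (2.17), (3.1) and (3.2) of \cite{BK}, which do not use the
logarithmic approximation, can be written with $z=iu$ as
\begin{gather}
G=\p^2+1+\frac{U(\brho^2)+2i\bchi\brho}{z},\qquad
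\langle0|G^{-1}\p-\p G^{-1}|0\rangle=\frac{\bchi}{2\pi z}F(z),
\label{2.1}\\
r\equiv\frac{2\pi}{\alpha}\frac{\mu'}{\mu_0}
=2\,{\rm Re}\int_0^\infty\frac{F(iu+0)\,du}{(1+u)^3}.
\label{2.2}
\end{gather}
Here $|0\rangle$ is the state with $\brho=0$. We consider $F$ at
${\rm Re}\,z>0$ and approach the imaginary axis after the integration
over $u$. At $\chi=0$ the function $F$ is defined by continuity. In
vacuum $F=r=1$.

The potential does not depend on $u$ and is proportional to the energy:
\begin{equation}
U(\brho^2)=\frac{2\varepsilon n_a}{m^2}
\int d\sigma({\bf k})\,(1-e^{i{\bf k}\brho}),
\label{2.3}
\end{equation}
where ${\bf k}$ is the momentum transfer in units of $m$. At distances
small compared with the screening radius it is \cite{BK}
\begin{equation}
U(x)\simeq Q_0\,x\ln\frac{x_0}{x},\qquad x=\brho^2,\quad
Q_0=\frac{\varepsilon}{4L_1\varepsilon_e},\quad x_0=4e^{L_1-2C},
\label{2.4}
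\end{equation}
with $C$ Euler's constant. Our only assumption about the medium in
Secs.2 and 3 is that
\begin{equation}
U(x)=qx+\int_0^\infty(1-e^{-\tau x})\,\Pi(d\tau),\qquad
\int_0^\infty\min(\tau,\sqrt\tau)\,\Pi(d\tau)<\infty,
\label{2.5}
\end{equation}
with $q\ge0$ and a positive measure $\Pi$. By Bernstein's theorem
\cite{SSV} this form holds when $d\sigma/d^2k$ is completely monotone in
$k^2$; the integral condition makes the mean modulus of the accumulated
momentum finite. The class contains the screened Coulomb law
$(k^2+k_s^2)^{-2}$, which gives (\ref{2.4}) for $k_s^2=e^{1-L_1}$. It
also contains Moli\`ere's sum of three Yukawa amplitudes, the products
of these cross sections with Gaussian or dipole nuclear form factors,
and the oscillator $U=qx$.

Measure the path $s$ in units of $2\varepsilon/m^2$. Eq.(\ref{2.5})
describes collisions at Poisson-distributed points $s_j$, with
parameters $\tau_j$ occurring at the rate $\Pi(d\tau)$. Put
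\begin{equation}
\Lambda(ds)=\Big[q+\sum_j\tau_j\delta(s-s_j)\Big]ds,\qquad
\E\,e^{-\int y(s)\Lambda(ds)}=e^{-\int U(y(s))ds},
\label{2.6}
\end{equation}
where $\E$ denotes averaging and $y\ge0$ is arbitrary. At fixed
$\Lambda$ the transverse momentum $\X_s$ acquired by the electron has
independent Gaussian increments, with mean $2\bchi\,ds$ and variance
$2\Lambda(ds)$ per component.

In the momentum representation $-U-2i\bchi\brho$ is the generator of the
process $\X_s$. Therefore
\[
(e^{-tzG}\psi)(\p)=\E\Big[\psi(\p+\X_t)
\exp\Big(-z\int_0^t[1+(\p+\X_s)^2]ds\Big)\Big].
\]
We insert $G^{-1}=z\int_0^\infty e^{-tzG}dt$ in (\ref{2.1}). The state
$|0\rangle$ has $\psi=1$, the commutator gives the factor $\X_t$, and
the integral over $d^2p/(2\pi)^2$ is Gaussian. This yields
\begin{gather}
\bchi F(z)=z\int_0^\infty\frac{dt}{2t}\,
\E\big[\X_t\,e^{-z(t+S_t)}\big],
\label{2.7}\\
S_t=\min_{\p}\int_0^t(\p+\X_s)^2ds
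=\int_0^t\!\!\int_0^tD_0(s,s')\,d\X_s\,d\X_{s'},
\label{2.8}
\end{gather}
where $D_0(s,s')=\min(s,s')-ss'/t$ is the Green function of $-d^2/ds^2$
vanishing at $0$ and $t$. The mean of $|\X_t|$ is $O(t+\sqrt t)$, so
(\ref{2.7}) is analytic at ${\rm Re}\,z>0$.

The factor $\X_t$ has no definite sign, and we now remove it. Take $z>0$
and denote by $\E_\Lambda$ the average at fixed $\Lambda$. Gaussian
integration by parts shows that the measure
${\bf n}(ds)=\E_\Lambda[d\X_s\,e^{-zS_t}]/\E_\Lambda e^{-zS_t}$ satisfies
\[
{\bf n}(ds)=2\bchi\,ds-4z\Lambda(ds)\int_0^tD_0(s,s')\,{\bf n}(ds').
\]
Let $h$ be the solution of $h=1-4zD_0\Lambda h$, that is,
\begin{equation}
h''=4z\Lambda h,\qquad h(0)=h(t)=1.
\label{2.9}
\end{equation}
Multiplying the equation for ${\bf n}$ by $h(s)$ and integrating, we get
$\int h\,d{\bf n}=2\bchi\int h\,ds-\int(1-h)\,d{\bf n}$. Hence
\begin{equation}
\E_\Lambda\big[\X_te^{-zS_t}\big]=2\bchi t\,\bar h\,
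\E_\Lambda e^{-zS_t},\qquad \bar h=\frac1t\int_0^th(s)\,ds.
\label{2.10}
\end{equation}

Introduce an auxiliary Brownian motion on the $s$ axis, with generator
$d^2/ds^2$ and independent of the medium. It starts at a point
distributed uniformly in $(0,t)$ and stops on leaving this interval. Let
$\ell_t(s)\ge0$ be the time it spends per unit length at $s$ (its local
time). The Feynman--Kac formula for (\ref{2.9}) \cite{IM} gives
$\bar h=\E_\Lambda\exp(-4z\int\ell_t\,d\Lambda)$. Substituting this and
(\ref{2.10}) in (\ref{2.7}), we arrive at
\begin{equation}
F(z)=z\int_0^\infty dt\;\E\,e^{-z\Phi_t},\qquad
\Phi_t=t+S_t+4\int_0^t\ell_t(s)\,\Lambda(ds).
\label{2.11}
\end{equation}
Both sides are analytic, so (\ref{2.11}) holds at all ${\rm Re}\,z>0$.
The field and the medium enter only through the positive phase $\Phi_t$,
which does not depend on the photon energy.

\section{Anomalous magnetic moment of the electron}

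Only the distribution of $\Phi_t$ at each separate $t$ enters
(\ref{2.11}), and we are free to choose how different $t$ are related.
Extend $\Lambda$ and the increments of $\X$ to the whole axis. Choose
$\theta$ uniformly in $(0,1)$, start the auxiliary motion at $s=0$, and
calculate $\Phi_t$ on the interval $(-\theta t,(1-\theta)t)$. Since the
medium and the field are homogeneous, this does not change the
distribution of $\Phi_t$.

These intervals are nested. The quantity $S_t$ grows with the interval
by the first form in (\ref{2.8}), and $\ell_t(s)$ grows because the
motion is stopped later. Thus in every realization
\[
\Phi_{t'}-\Phi_t\ge t'-t\qquad(t'>t).
\]
The set of $t$ for which $\Phi_t$ lies in a given interval is therefore
no longer than that interval. It follows that
\begin{equation}
\int_0^\infty dt\,{\rm Prob}(\Phi_t\in d\Phi)=f(\Phi)\,d\Phi,\qquad
0\le f\le1,
\label{3.1}
\end{equation}
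and $F(z)=z\int_0^\infty e^{-z\Phi}f(\Phi)d\Phi$.

Now put $z=iu+\eta$ in (\ref{2.2}). All integrals converge absolutely,
and ${\rm Re}[ze^{-iu\Phi}]=u\sin u\Phi+\eta\cos u\Phi$. The second term
vanishes as $\eta\to0$, because
$\int_0^\infty(1+u)^{-3}\cos u\Phi\,du=O(\Phi^{-2})$. The first term
gives the kernel
\begin{equation}
{\cal K}(\Phi)=\int_0^\infty\frac{u\sin u\Phi}{(1+u)^3}\,du
=\Phi\int_0^\infty\frac{y^3e^{-y}\,dy}{(y^2+\Phi^2)^2}.
\label{3.2}
\end{equation}
To obtain the last form, substitute
$u(1+u)^{-3}=\int_0^\infty e^{-uy}\,d(y^2e^{-y}/2)$ and integrate by
parts. It shows that ${\cal K}>0$ and $2\int_0^\infty{\cal K}\,d\Phi=1$.
So the exact AMM is
\begin{equation}
\boxed{\;r=2\int_0^\infty dt\;\E\,{\cal K}(\Phi_t)
=2\int_0^\infty{\cal K}(\Phi)f(\Phi)\,d\Phi .\;}
\label{3.3}
\end{equation}

The function $f$ cannot vanish almost everywhere, since the measure
(\ref{3.1}) is not zero. If $f=1$ almost everywhere, then $F=1$ and
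$\Phi_t=t$ by (\ref{2.11}). In that case $S_t=0$, which requires
$\chi=0$ and $U=0$. We have proved that \emph{for every energy, every
field and every scattering law (\ref{2.5})}
\begin{equation}
\boxed{\;0<\frac{\mu'}{\mu_0}<\frac{\alpha}{2\pi},\;}
\label{3.4}
\end{equation}
\emph{unless both the field and the scattering are absent.}

For calculations it is convenient to use real $z$. Turning the contour
in (\ref{3.2}) to $u=iw$, we find
\begin{equation}
r=\int_0^\infty k(w)F(w)\,dw,\qquad k(w)=\frac{2w(3-w^2)}{(1+w^2)^3}.
\label{3.5}
\end{equation}
At $z>0$ let ${\bf b}(s)$ be a Brownian bridge with covariance $2zD_0$
per component. By (\ref{2.8}), $e^{-zS_t}$ is the average of
$\exp(i\int{\bf b}\,d\X)$ over the bridge. Averaging over $\X$ first, we
have
\begin{equation}
\E_\Lambda e^{-zS_t}=\E_\Lambda\exp\Big(-\int{\bf b}^2d\Lambda
+2i\bchi\int{\bf b}\,ds\Big)=\frac{e^{-\Xi}}{\Delta}.
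\label{3.6}
\end{equation}
Here $\Delta=\det(1+4zD_0\Lambda)$ and
$\Xi=4z\chi^2\iint D(s,s')\,ds\,ds'$, where $D$ is the Green function of
$-d^2/ds^2+4z\Lambda$ vanishing at the ends. Thus
\begin{equation}
F(z)=z\int_0^\infty dt\,e^{-zt}\,
\E\Big[\frac{\bar h}{\Delta}\,e^{-\Xi}\Big].
\label{3.7}
\end{equation}

For the oscillator, $\Lambda=q\,ds$, put $\kappa=2\sqrt{qz}$. Then
$\bar h=(2/\kappa t)\tanh(\kappa t/2)$ and
$\Delta=\sinh\kappa t/\kappa t$, and the bracket in (\ref{3.7}) is
\begin{equation}
B_0=\frac{1}{\cosh^2(\kappa t/2)}
\exp\Big[-\frac{\chi^2t}{q}(1-\bar h)\Big].
\label{3.8}
\end{equation}
With $z=iu$ and $t\to t/u$ this reproduces Eq.(3.3) of \cite{BK}, where
$\nu^2=4iq/u$.

Eq.(\ref{3.7}) also tells when the field can be neglected. Since
$0<\bar h/\Delta\le1$ and $0\le\Xi\le z\chi^2t^3/3$, switching on the
field lowers $F(w)$ by at most $\min(1,2\chi^2/w^2)$. In (\ref{3.5}) we
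have $k(w)\le6w/(1+w^2)$, and $k$ is negative only at $w>\sqrt3$, where
its integral is $-1/8$. Consequently, for any medium and energy,
\begin{equation}
-\frac{\chi^2}{12}\le r|_{\chi=0}-r\le
6\chi^2\Big[1+\ln\Big(1+\frac{1}{2\chi^2}\Big)\Big].
\label{3.9}
\end{equation}

\section{First correction to the logarithmic approximation}

Following \cite{BK,BK1}, split (\ref{2.4}) as
\[
U=qx+Q_0\,x\ln\frac{x_c}{x},\qquad q=Q_0L_c,\qquad
L_c=\ln\frac{x_0}{x_c},
\]
where we take $x_c$ independent of $u$. We calculate the part $F_1$ of
$F$ that is linear in the second term, which was omitted in \cite{BK}.

Adding $\eta(1-e^{-\tau x})$ to $U$ adds, to first order in $\eta$, one
collision at a point $s$ with the weight $\eta\,ds$. This is a rank-one
change of the operator in (\ref{3.7}). For the oscillator
\[
D_s\equiv D(s,s)=\frac{\sinh\kappa s\,\sinh\kappa(t-s)}
{\kappa\sinh\kappa t},\qquad
h_s=\frac{\cosh\kappa(s-t/2)}{\cosh(\kappa t/2)},
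\]
and $j_s\equiv\int D(s,s')ds'=(1-h_s)/\kappa^2$. Put
\begin{equation}
\sigma=4zD_s,\qquad\beta=\frac{j_sh_s}{t\bar hD_s},\qquad
\gamma=\frac{4z\chi^2j_s^2}{D_s},\qquad
\vartheta=\frac{\tau\sigma}{1+\tau\sigma}.
\label{4.1}
\end{equation}
The collision subtracts $\vartheta D(\cdot,s)D(s,\cdot)/D_s$ from $D$
and $\vartheta D(\cdot,s)h_s/D_s$ from $h$, and multiplies $\Delta$ by
$1+\tau\sigma$. So $B_0$ is multiplied by
\[
N=(1-\vartheta)(1-\beta\vartheta)e^{\gamma\vartheta}.
\]
Thus a perturbation $1-e^{-\tau x}$ contributes $-B_0\int(1-N)ds$ to the
bracket in (\ref{3.7}). Letting $\tau\to0$, we see that a perturbation
$x$ contributes $-B_0\int\sigma(1+\beta-\gamma)ds$.

We now use $d\tau/\tau^2=\sigma\,d\vartheta/\vartheta^2$ and the
identity
\[
x\ln\frac{x_c}{x}=\lim_{\tau_1\to0}\Big[\int_{\tau_1}^\infty
(1-e^{-\tau x})\frac{d\tau}{\tau^2}+x\big(\ln\tau_1x_c+C-1\big)\Big].
\]
The parameter $\tau_1$ cancels, and
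\begin{gather}
F_1(z)=-Q_0z\int_0^\infty\!dt\,e^{-zt}B_0\int_0^t\!ds\,\sigma
\Big[(1+\beta-\gamma)\Big(\ln\frac{x_c}{\sigma}+C-1\Big)+I\Big],
\label{4.2}\\
I=\int_0^1\big[1-N-(1+\beta-\gamma)\vartheta\big]
\frac{d\vartheta}{\vartheta^2}.\nonumber
\end{gather}
In a weak field $\gamma=0$ and $I=-\beta$. Substitution of (\ref{4.2})
in (\ref{3.5}) gives the first correction to the AMM at arbitrary energy
and field. By construction, the dependence on $x_c$ cancels to this
order between (\ref{3.8}) and (\ref{4.2}). We do not estimate the higher
terms of this expansion in general. In the limits considered next we
work with the exact formula instead.

\section{Weak external field}

Let $\chi\to0$, and write $G=\p^2+W+2i\bchi\brho/z$ with $W=1+U/z$,
$z>0$. The operator $(\p^2+W)^{-1}$ takes $|0\rangle$ to $g_0/2\pi$ and
$\p|0\rangle$ to $i\brho g_1/(2\pi x)$. The functions $g_0,g_1$ decrease
at infinity and satisfy
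\begin{equation}
4(xg_0')'=Wg_0,\qquad4xg_1''=Wg_1,\qquad
g_0\simeq-\tfrac12\ln x,\quad g_1\to1\quad(x\to0).
\label{5.1}
\end{equation}
Expanding (\ref{2.1}) to first order in $\bchi$ and integrating over the
azimuth, we get
\begin{equation}
F(z)=\int_0^\infty g_0(x)\,g_1(x)\,dx.
\label{5.2}
\end{equation}
Together with (\ref{3.5}), this determines the AMM at all energies by
two real ordinary differential equations.

Another form is better suited to the analysis. In (\ref{2.11}) use
(\ref{3.6}) at $\chi=0$, rescale the interval to $(0,1)$ and put
$\lambda=zt$. Averaging over $\Lambda$ by (\ref{2.6}), we obtain
\begin{equation}
F(z)=\int_0^\infty d\lambda\;\E\exp\Big[-\lambda\int_0^1
W(\lambda\xi(s))\,ds\Big],\qquad
\xi(s)=2{\bf b}_1^2(s)+4\ell_1(s).
\label{5.3}
\end{equation}
Here ${\bf b}_1$ is the standard planar Brownian bridge on $(0,1)$,
independent of $\ell_1$. The random profile $\xi$ does not depend on the
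medium.

Regard $\lambda$ as a random variable with density $e^{-\lambda}$. Then
$F(z)=\E e^{-c/z}$, which holds up to the imaginary axis, and
(\ref{2.2}) becomes
\begin{equation}
r=\E R(c),\qquad c=\lambda\int_0^1U(\lambda\xi(s))\,ds,\qquad
R(c)=2\int_0^\infty\frac{v\cos cv}{(1+v)^3}\,dv,
\label{5.4}
\end{equation}
with $v=1/u$. From $2(1+v)^{-3}=\int_0^\infty y^2e^{-y(1+v)}dy$ we find
\begin{equation}
\frac1c\int_0^cR(c')\,dc'=\int_0^\infty\frac{y^2e^{-y}\,dy}{y^2+c^2}.
\label{5.5}
\end{equation}

Suppose first that $xU(x)$ is convex. This is so for
$U=Q_0x\ln(1+x_0/x)=Q_0\int_0^{x_0}x\,dy/(x+y)$, which belongs to the
class (\ref{2.5}) and agrees with (\ref{2.4}) at $x\ll x_0$. Then
$c(\lambda)$ is increasing and convex, so the density
$e^{-\lambda}/c'(\lambda)$ of $c$ is decreasing. A decreasing density is
a mixture of uniform densities on intervals $(0,c_*)$. Since
$c\propto\varepsilon$, Eq.(\ref{5.5}) gives
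\begin{equation}
r(\varepsilon)=\int\frac{P_*(dy)}{1+\varepsilon^2y^2}
\label{5.6}
\end{equation}
with a probability measure $P_*$ on $(0,\infty)$ that does not depend on
the energy. For such potentials the AMM decreases strictly with energy
and is a completely monotone function of $\varepsilon^2$. Convexity is
not used in what follows.

Consider low energies. We have
\[
R(c)-1+\pi c=2\int_0^\infty(1-\cos cv)
\Big[\frac1{v^2}-\frac{v}{(1+v)^3}\Big]dv,
\]
where the bracket lies between $0$ and $3/[v^2(1+v)]$. Dividing the
integral at $v=2/c$, we obtain at any energy
\begin{equation}
0\le r-1+\pi\,\E c\le3\,\E\Big[c^2\Big(\ln\Big(1+\frac2c\Big)
+\frac12\Big)\Big].
\label{5.7}
\end{equation}
All moments of $c$ are finite, because $U$ grows at most linearly. The
right side is therefore $O(\varepsilon^2\ln\varepsilon)$ as
$\varepsilon\to0$. By (\ref{3.9}) a fixed external field, for which
$\chi\propto\varepsilon$, contributes at most in the same order.

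It remains to find $\E c$. At a given $s$ the variable
$2{\bf b}_1^2(s)$ is exponential with mean $4s(1-s)$. The auxiliary
motion reaches $s$ with probability $s/2+(1-s)/2=1/2$, and if it does,
$4\ell_1(s)$ is exponential with the same mean \cite{IM}. Hence
$\E\xi^p(s)=[4s(1-s)]^p[\Gamma(1+p)+\Gamma(2+p)]/2$, and for $U=x^p$
\begin{equation}
\E c=\frac{4^p\,\Gamma(3+p)\,\Gamma^3(1+p)}{2\,\Gamma(2+2p)}.
\label{5.8}
\end{equation}
At $p=1$ this equals $2$, and its logarithmic derivative is
$\ln4-2C+7/6$. For (\ref{2.4}) we get $\E c=2Q_0(L_1-7/6)$, so that
\begin{equation}
\boxed{\;r=1-\frac{\pi}{2}\frac{\varepsilon}{\varepsilon_e}
\Big(1-\frac{7}{6L_1}\Big)+O(\varepsilon^2\ln\varepsilon).\;}
\label{5.9}
\end{equation}
The slope has no further terms in $1/L_1$. Its only corrections come
from the deviation of $U$ from (\ref{2.4}), and they are contained in
the general expression $\pi\E c$. For the screened Coulomb law they are
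of relative order $1/x_0$. The constant $7/6$ also follows from
(\ref{4.2}) at $\kappa\to0$, $\chi=0$, where $\beta=1/2$. By
(\ref{5.7}), the linear expression is a lower bound on the weak-field
AMM at all energies.

At $\varepsilon\gg\varepsilon_e$ only small $x$ matter. For a point
nucleus the calculation in the Appendix gives
\begin{equation}
\boxed{\;r=\frac{\pi}{2\sqrt2\,\nu_0}
\Big[1+\frac{d_2}{L_c^2}+O\big(L_c^{-3}\big)\Big],\;}
\label{5.10}
\end{equation}
where $\nu_0$ and $L_c$ solve
\begin{equation}
\nu_0^2=\frac{\varepsilon}{\varepsilon_e}\frac{L_c}{L_1},\qquad
L_c=L_1+\ln\nu_0+d_1,
\label{5.11}
\end{equation}
and
\begin{equation}
\begin{split}
d_1&=2+\frac\pi4-C-3\ln2\simeq0.129,\\
d_2&=\frac32-\frac{31\pi^2}{192}-\frac{(2\ln2-1)^2}{2}\simeq-0.168.
\end{split}
\label{5.12}
\end{equation}
The term of order $1/L_c$ is absorbed in $d_1$. The combination
$2+\pi/4-C$ also occurs in the splitting rates of \cite{AD}. Corrections
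that decrease as a power of the energy are included in the remainder.

\section{Conclusion}

The reduction of the AMM predicted in \cite{BK} does not depend on the
oscillator approximation. By (\ref{3.4}), no combination of a
homogeneous field and a scattering law (\ref{2.5}) can raise the
one-loop AMM above its vacuum value or reverse its sign.

In the experiment proposed in \cite{BK} the angle of spin rotation is
proportional to $r$, and the signal is the deficit $1-r$. In gold
$7/(6L_1)\simeq0.17$, so at low energy the deficit is 17\% smaller than
(\ref{1.2}) predicts. At high energy the logarithmic approximation is
much better: at $\varepsilon=100\,\varepsilon_e$ in gold, (\ref{5.11})
gives $L_c\simeq9.5$, and (\ref{5.10}) lowers the leading term in
(\ref{1.2}) by about 2\%. At $\varepsilon\sim\varepsilon_e$ one should
use (\ref{5.2}), or (\ref{3.7}) if the field matters. We have not
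evaluated these expressions numerically.

The starting formula (\ref{2.2}) refers to an infinite amorphous medium.
It does not include the dielectric suppression of the softest photons
\cite{BKr}, which limits (\ref{5.9}) from the side of low energies. Nor
does it include pair creation by the photon, which modifies
bremsstrahlung at extremely high energies \cite{A}. Monotonicity in
energy has been proved only in a weak field and for convex $xU(x)$.

\appendix
\section{Appendix}

We derive (\ref{5.10}). Let $Q_0\to\infty$, with $U/Q_0$ a fixed
function of the class (\ref{2.5}) equal to $x\ln(x_0/x)+O(x^{3/2})$ at
small $x$. For each profile $\xi$ let $\lambda(c)$ be the inverse of the
increasing function $c(\lambda)$. Integration by parts in (\ref{5.4})
gives
\begin{equation}
r=-\int_0^\infty R'(c)P(c)\,dc,\qquad P(c)=\E\big[1-e^{-\lambda(c)}\big].
\label{a.1}
\end{equation}
By (\ref{5.5}), $R'$ is bounded and is $O(c^{-3})$ at infinity. Put
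\[
A=\int_0^1\xi\,ds,\qquad B=\frac1A\int_0^1\xi\ln\xi\,ds,\qquad
\ln A\le B\le\ln\max\xi.
\]
The maxima of the bridge and of the stopped local time have finite
moments of all orders \cite{RY}. So does $1/A$, since
$\E e^{-yA}\le2\sqrt y/\sinh2\sqrt y$. Profiles that violate
$Q_0^{-1/12}\le A\le\max\xi\le Q_0^{1/12}$ therefore contribute
$O(Q_0^{-1})$ to (\ref{a.1}). The region $c>Q_0^{1/3}$ contributes
$O(Q_0^{-2/3})$.

Consider the other profiles and $Q_0^{-1/3}\le c\le Q_0^{1/3}$. Use $q$,
$x_c$ and $L_c$ as in Sec.4, keeping $y_c=\sqrt q\,x_c$ fixed. Put
$\delta=1/L_c$ and $y=\sqrt q\,\lambda$. With the potential (\ref{2.4})
the equation for $\lambda(c)$ reads
\[
c=y^2A\big[1-\delta\big(\ln(y/y_c)+B\big)\big].
\]
Define
\[
Y=\tfrac12\ln c+Y_1-\ln y_c,\qquad Y_1=B-\tfrac12\ln A.
\]
In our region $|Y|\le\frac7{24}\ln Q_0+O(1)$, while
$L_c\sim\frac12\ln Q_0$. Hence $|\delta Y|\le2/3$ at large $Q_0$. The
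quantity $\eta=\ln(y\sqrt{A/c})$ satisfies
$2\eta=-\ln[1-\delta(Y+\eta)]$ and is bounded. Uniformly in the region,
\begin{equation}
\lambda(c)=\sqrt{\frac{c}{qA}}\Big[1+\Big(\frac\delta2
+\frac{\delta^2}4\Big)Y+\frac38\delta^2Y^2
+O\big(\delta^3(1+|Y|^3)\big)\Big].
\label{a.2}
\end{equation}
Here $\lambda\max\xi=O(Q_0^{-5/24})$. This justifies, with power
accuracy, both the use of (\ref{2.4}) and the replacement
$1-e^{-\lambda}\to\lambda$. The region $c<Q_0^{-1/3}$ contributes at
most a constant times $Q_0^{-1/3}P(Q_0^{-1/3})=O(Q_0^{-2/3})$.

The terms of (\ref{a.2}) can now be integrated over all $c$ and $\xi$,
again with power accuracy. Denote by $\langle\cdots\rangle$ the
normalized average with the weight $-R'(c)\sqrt c\,dc$ for $c$ (this
weight changes sign) and the additional weight $A^{-1/2}$ for $\xi$.
Choose $y_c$ so that $\langle Y\rangle=0$. Then
\begin{equation}
r=\frac{M(1/2)\,\E A^{-1/2}}{\sqrt q}
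\Big[1+\frac38\delta^2\Big(\frac14{\rm Var}\ln c+{\rm Var}\,Y_1\Big)
+O(\delta^3)\Big],
\label{a.3}
\end{equation}
where the variances refer to $\langle\cdots\rangle$ and, by
(\ref{5.4}),
\[
M(a)=-\int_0^\infty R'(c)\,c^a\,dc
=\Gamma^2(1+a)\,\Gamma(2-a)\cos\frac{\pi a}2.
\]
The logarithmic derivatives of $M$ at $a=1/2$ give
\begin{equation}
\langle\ln c\rangle=2-C-2\ln2-\frac\pi2,\qquad{\rm Var}\ln c=\pi^2-12.
\label{a.4}
\end{equation}

To find the moments of $Y_1$ we equate (\ref{5.2}) and (\ref{5.3}) for
solvable $W$. Their derivation holds with any positive constant in place
of the unity in $W$, and by monotone convergence also without it.

Take first $W=x^p$ with $1/2<p\le1$. Put $a=1/(1+p)$ and
$y=ax^{1/(2a)}$. The solutions of (\ref{5.1}) are $g_0=aK_0(y)$ and
$g_1=2(y/2)^aK_a(y)/\Gamma(a)$, where $K_a$ is the Macdonald function.
Formula 6.576.4 of \cite{GR} gives
\begin{equation}
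\E\Big(\int_0^1\xi^p\,ds\Big)^{-a}
=\frac{2^{2a-1}a^{2-2a}\,\Gamma^2(2a)\,\Gamma(a)}
{\Gamma(3a)\,\Gamma(1+a)}.
\label{a.5}
\end{equation}
In particular $M(1/2)\,\E A^{-1/2}=\pi/(4\sqrt2)$.

For a given profile, $Y_1$ is the mean of $\ln(\xi/\sqrt A)$ with the
weight $\xi\,ds/A$. Let $V$ be its variance with the same weight. For
$p=1-\epsilon$ we have
\[
\Big(\int\xi^p\,ds\Big)^{-a}=A^{-1/2}
\exp\big[a\epsilon Y_1-\tfrac12a\epsilon^2V+O(\epsilon^3)\big],\qquad
a-\tfrac12=\tfrac12a\epsilon.
\]
The first two derivatives of the logarithm of the right side of
(\ref{a.5}) at $a=1/2$ are $10\ln2-6-C$ and $28-19\pi^2/6$. Comparing
the expansions, we find
\begin{equation}
\langle Y_1\rangle=5\ln2-3-\frac C2,\qquad
{\rm Var}\,Y_1-2\langle V\rangle=7-\frac{19\pi^2}{24}.
\label{a.6}
\end{equation}

Next take $W=x+\eta x^{1+n}$, with $-1/2<n\le0$ and $\eta\to+0$. Put
$y=x/2$. At $\eta=0$ we have $g_0=K_0(y)/2$ and $g_1=e^{-y}$. The
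functions $f_0=e^{-y}/2$ and $f_1=[yK_1(y)-e^{-y}]/2$ satisfy
\[
-4(xf_0')'+xf_0=g_1,\qquad-4f_1''+f_1=g_0,\qquad f_1(0)=0.
\]
Hence the derivative of (\ref{5.2}) with respect to $\eta$ is
\begin{align*}
-\int_0^\infty x^{1+n}\Big(f_0g_0+\frac{f_1g_1}{x}\Big)dx
&=-2^n\int_0^\infty y^{1+n}\Big[(K_0+K_1)e^{-y}
-\frac{e^{-2y}}y\Big]dy\\
&=-\frac{\Gamma(1+n)}2
\Big[\frac{\sqrt\pi\,\Gamma(2+n)}{\Gamma(3/2+n)}-1\Big],
\end{align*}
where formula 6.621.3 of \cite{GR} was used. Equating this to the
derivative of (\ref{5.3}), we obtain
\begin{equation}
\E\Big[A^{-1/2}\int_0^1\Big(\frac{\xi}{\sqrt A}\Big)^n
\frac{\xi\,ds}{A}\Big]
=\frac{\Gamma(1+n)}{\Gamma\big((3+n)/2\big)}
\Big[\frac{\sqrt\pi\,\Gamma(2+n)}{\Gamma(3/2+n)}-1\Big].
\label{a.7}
\end{equation}
The first logarithmic derivative at $n=0$ reproduces
$\langle Y_1\rangle$ of (\ref{a.6}), which is an independent check. The
second gives
\begin{equation}
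{\rm Var}\,Y_1+\langle V\rangle=7-\frac{5\pi^2}8-2(2\ln2-1)^2.
\label{a.8}
\end{equation}

From (\ref{a.6}) and (\ref{a.8}),
$3\,{\rm Var}\,Y_1=21-49\pi^2/24-4(2\ln2-1)^2$. With (\ref{a.4}), the
coefficient of $\delta^2$ in (\ref{a.3}) is then $d_2$ of (\ref{5.12}).
The condition $\langle Y\rangle=0$ gives $\ln y_c=4\ln2-2-C-\pi/4$.
Finally, putting $\nu_0=2\sqrt q$ in $L_c=\ln(x_0\sqrt q/y_c)$, we
obtain (\ref{5.11}), and (\ref{a.3}) becomes (\ref{5.10}).

\end{document}
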